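# Multiplicative linear logic with fixed points is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that provability in propositional multiplicative linear logic with least and greatest fixed points is undecidable. This holds for finitary, circular and non-wellfounded proofs, with straight or bouncing threads, and already for sequents containing one least and one greatest fixed point, without nesting. Both kinds are needed: circular and non-wellfounded provability is NP-complete with least fixed points alone, and Ackermann-complete with greatest fixed points alone.

## 1 Introduction

Least and greatest fixed points let a logic speak about finite data and never-ending behaviour. Added to multiplicative additive linear logic, they yield μMALL [3], now a standard setting for comparing styles of inductive and coinductive reasoning. A proof may be a finite tree that exhibits its invariants. It may also be an infinite or circular tree, subject to a validity condition on the threads running along its branches [2, 15].

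Baelde, Doumane, Kuperberg and Saurin [1] relaxed this condition by letting threads bounce on axioms and cuts. They showed that the validity of a circular pre-proof then becomes undecidable, even in the multiplicative fragment μMLL, and that bounding the height of threads restores decidability. These results concern the checking of one pre-proof against one criterion. A more basic question remains: *can one decide whether a multiplicative sequent has a proof at all?*

With additives, the answer is known to be negative. Das, De and Saurin proved that finitary and circular provability in μMALL are $\Sigma^0_1$-complete [10], and that non-wellfounded provability is $\Sigma^1_1$-hard [11]. Das and Pshenitsyn classified the systems with ordinal branching [12]. As in the undecidability proof for full linear logic [21], these encodings rely on the additive conjunction, which copies a context so that one copy can be tested while the other keeps computing.

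Without additives, undecidability has been obtained by adding second-order quantifiers [20] or several exponentials [7]. With the ordinary exponentials, multiplicative linear logic (MELL) is decidable, by the recent theorem of Bizière, Leroux and Sutre on branching vector addition systems [4]. To our knowledge, the case of fixed points was open.

There are two obstacles to encoding a counter machine in μMLL. No unfolding or logical rule copies a context, so there is no apparent zero test. Moreover, an infinite branch can carry unused formulas forever, so a proof is free to lose resources. The following example shows how we overcome both.

**Example 1.1.** Let $\mathit{Str}=\nu Y.\,w\otimes Y$ be the type of streams of $w$. The sequent $\mathit{Str}\vdash\nu X.\,w\otimes X\otimes X$ has no proof. At a tensor the stream goes to one side, and the other side soon exhausts its finitely many copies of $w$. To prove $\mathit{Str}\vdash \nu X.F(X)$ for a branching $F$, one needs a finite stock of atoms that reproduces itself fast enough to feed every branch.

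Now suppose that $2x$ copies of $u$ and $2y$ copies of $w$ are shared between two premisses, with $x,y>0$. The shares are $(x+d,y+e)$ and $(x-d,y-e)$, and

$$(x+d)(y+e)\cdot(x-d)(y-e)=(x^2-d^2)(y^2-e^2).$$

Unless the shares are equal, the product of the two counts falls below $xy$ in one premiss. A positive integer can fall only finitely often. So if the other steps can at best preserve this product, there is a branch on which sharing is eventually even and nothing more is lost. On that branch, the proof computes exactly.

*Summary of the results.* From a two-counter machine we compute a fixed-point-free multiplicative formula $F(X)$ and consider the sequent

$$s,\ \nu Y.\,w\otimes Y\ \vdash\ \nu X.F(X),$$

where $s$ and $w$ are atoms. If the machine halts, this sequent has a finitary proof and a circular proof. Otherwise it is false in a phase model. Hence provability is undecidable for each of the usual systems, and for every more liberal validity criterion that is sound for phase semantics. We then determine the complexity of circular and non-wellfounded provability when only one kind of fixed point occurs.

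The new ingredient is the use of the tensor rule, through the inequality of arithmetic and geometric means, to force exact computation. Several other ingredients are borrowed. Coding counters as exponents goes back to Minsky [23] and Conway [8]. Restarting a clocked machine, so that early errors do not matter, comes from Mayr's work on lossy machines [22]. Loops that multiply exactly only when run to exhaustion are central to [9]. Proving an encoding faithful with a phase model is Lafont's method [19].

*Organization of the paper.* Section 2 recalls the proof systems and their semantics. Section 3 introduces splitting nets and shows that they can simulate counter machines. Section 4 proves the undecidability theorem, and Section 5 studies the two decidable fragments.

## 2 The proofs of μMLL

We recall the logic, its proof systems, and a semantics for which all of them are sound.

### 2.1 Finitary, circular and non-wellfounded proofs

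**Definition 2.1.** Given atoms $c$ and variables $X$, the *formulas* of μMLL are

$$A,B::=c\mid c^\perp\mid X\mid \mathbf 1\mid\bot\mid A\otimes B\mid A\mathbin{⅋}B\mid\mu X.A\mid\nu X.A .$$

Negation fixes variables and exchanges $c$ with $c^\perp$, $\mathbf 1$ with $\bot$, $\otimes$ with ⅋, and $\mu$ with $\nu$. A *sequent* is a finite multiset of closed formulas.

We write $A\multimap B$ for $A^\perp\mathbin{⅋}B$, and $A_1,\dots,A_n\vdash\Gamma$ for $\vdash A_1^\perp,\dots,A_n^\perp,\Gamma$. We abbreviate $\nu Z.Z$ as $\top$ and $\mu Z.Z$ as $\mathbf 0$. The rules are the following, where $\sigma\in\{\mu,\nu\}$:

$$\frac{}{\vdash A,A^\perp}\,(\mathsf{Ax})\qquad
\frac{\vdash\Gamma,A\quad\vdash\Delta,A^\perp}{\vdash\Gamma,\Delta}\,(\mathsf{Cut})\qquad
\frac{}{\vdash\mathbf 1}\,(\mathbf 1)\qquad
\frac{\vdash\Gamma}{\vdash\Gamma,\bot}\,(\bot)$$

$$\frac{\vdash\Gamma,A\quad\vdash\Delta,B}{\vdash\Gamma,\Delta,A\otimes B}\,(\otimes)\qquad
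\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A\mathbin{⅋}B}\,(⅋)$$

$$\frac{\vdash\Gamma,A[\sigma X.A/X]}{\vdash\Gamma,\sigma X.A}\,(\sigma)\qquad
\frac{\vdash\Gamma,S\quad\vdash S^\perp,A[S/X]}{\vdash\Gamma,\nu X.A}\,(\mathsf{Coind})$$

**Definition 2.2.** A *finitary proof* is a finite derivation without $(\nu)$. A *pre-proof* is a possibly infinite derivation without $(\mathsf{Coind})$. It is *circular* if it has finitely many distinct subtrees.

A *straight thread* follows a formula occurrence and its successive descendants up an infinite branch, and is principal infinitely often. Among the formulas it visits infinitely often there is a least one for the subformula order, which is a fixed-point formula. The thread is *valid* if this is a $\nu$-formula. A *straight proof* is a pre-proof in which every infinite branch carries a valid straight thread.

Every sequent $\vdash\Gamma,\top$ has a circular straight proof, which loops on $(\nu)$. It also has a finitary proof, by $(\mathsf{Coind})$ with $S$ the tensor of the negations of the formulas of $\Gamma$.

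The *bouncing proofs* of [1] are the pre-proofs validated by bouncing threads. Its *$k$-proofs* are those validated by threads of height at most $k$. We need only the following facts about them.

**Theorem 2.3** ([1])**.**

1. Every straight proof is a $k$-proof for all $k$, and every $k$-proof is a bouncing proof.
2. Every sequent with a bouncing proof has a cut-free straight proof.
3. For circular pre-proofs of μMLL, being a $k$-proof is decidable, and being a bouncing proof is recursively enumerable.

Item 2 is the cut-elimination theorem of [1], since an infinite thread cannot bounce in a cut-free pre-proof. Whether a circular pre-proof is a straight proof is also decidable [15].

### 2.2 Phase semantics

A *phase space* [17] is a commutative monoid $P$ with a subset ${\perp\!\!\!\perp}\subseteq P$, called the pole. For $E\subseteq P$, let $E^\perp=\{y\mid Ey\subseteq{\perp\!\!\!\perp}\}$. The *facts* are the sets $E=E^{\perp\perp}$. They are closed under intersections, so they form a complete lattice. We will use the standard identity $(E^{\perp\perp}E'^{\perp\perp})^\perp=(EE')^\perp$.

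A *phase model* assigns a fact $[\![c]\!]$ to each atom. We put $[\![c^\perp]\!]=[\![c]\!]^\perp$, $[\![\bot]\!]={\perp\!\!\!\perp}$, $[\![\mathbf 1]\!]={\perp\!\!\!\perp}^\perp$, and

$$[\![A\otimes B]\!]=([\![A]\!]\,[\![B]\!])^{\perp\perp},\qquad[\![A\mathbin{⅋}B]\!]=([\![A]\!]^\perp[\![B]\!]^\perp)^\perp .$$

The binders $\mu$ and $\nu$ denote least and greatest fixed points in the lattice of facts (see [13]). Closed formulas satisfy $[\![A^\perp]\!]=[\![A]\!]^\perp$.

A sequent $\vdash A_1,\dots,A_n$ is *true* if $[\![A_1]\!]^\perp\cdots[\![A_n]\!]^\perp\subseteq{\perp\!\!\!\perp}$. Equivalently, $[\![A_1]\!]^\perp\cdots[\![A_{n-1}]\!]^\perp\subseteq[\![A_n]\!]$. Thus truth is monotone in each formula, and is preserved by intersections in each formula.

**Proposition 2.4.** A sequent with a finitary proof or a bouncing proof is true in every phase model.

*Proof.* All rules preserve truth. For $(\mathsf{Coind})$, this holds because the second premiss makes $[\![S]\!]$ a post-fixed point. This settles the finitary case.

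By Theorem 2.3, it remains to treat a cut-free straight proof, for which we use the usual ordinal markings (compare [2]). Let each binder $\nu$ carry an ordinal, with

$$[\![\nu^\alpha X.A]\!]=\bigcap_{\beta<\alpha}[\![A[\nu^\beta X.A/X]]\!].$$

Marking a formula can only enlarge its interpretation, and sufficiently large marks leave it unchanged.

Suppose that the conclusion is false, and give it such large marks. We construct a branch of false marked sequents. Such a sequent is never the conclusion of $(\mathsf{Ax})$ or $(\mathbf 1)$. If it is the conclusion of $(\nu)$ on $\nu^\alpha X.A$, then the premiss with $A[\nu^\beta X.A/X]$ is false for some $\beta<\alpha$. For any other rule, some premiss is false with the inherited marks. The branch is therefore infinite, and carries a valid thread with least formula $D=\nu X.A$.

From some point on, every formula of this thread contains $D$. Consider the largest mark on an occurrence of $D$ in the current formula. A step that does not unfold $D$ can only erase or copy these occurrences: a new occurrence would properly contain the fixed-point formula just unfolded, which itself contains $D$. So the mark does not increase. A step that unfolds $D$ decreases it, and there are infinitely many such steps. This is impossible. ∎

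## 3 Splitting nets

We now isolate the combinatorial part of the argument. Splitting nets are branching vector addition systems [14], read from the root towards the leaves. We are interested in their runs that have no leaves.

### 3.1 Moves and winning positions

**Definition 3.1.** A *splitting net* has a finite set of atoms, divided into *states* and *counters*. A *stock* is a finite multiset of counters, whose elements we call tokens. A *position* is a stock together with one state. The net has a finite non-empty set of *rules* $a\to_k b$, where $a,b$ are positions and $k\ge1$ is the *arity*.

A *move* from a position $m$ consists of a rule $a\to_k b$ and stocks $m_1,\dots,m_k$ such that $m=a+m_1+\dots+m_k$. Its *outcomes* are the positions $b+m_j$.

Let $\mathit{Win}_0$ be the set of all positions. Let $\mathit{Win}_{n+1}$ be the set of positions having a move with all outcomes in $\mathit{Win}_n$. The *winning* positions are those in $\mathit{Win}=\bigcap_n\mathit{Win}_n$. Each position has finitely many moves, so $\mathit{Win}$ is the largest set in which every member has a move with all outcomes in the set.

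**Definition 3.2.** We write $m\Rightarrow m'$ if there are a rule $a\to_kb$ and stocks $m_0,z$ such that $m=a+k\,m_0+z$ and $m'=b+m_0$.

Such a step shares the stock evenly, possibly discarding a surplus $z$. The members of an infinite $\Rightarrow$-chain are winning. Indeed, the positions obtained by adding a stock to them form a set of the above kind, since any surplus can be handed to the first outcome.

### 3.2 Machines over one integer

A *two-counter machine* $M$ has an initial state $q_0$ and a final state $q_f\neq q_0$. Every other state than $q_f$ carries one instruction, which is either an increment or a test. A test goes to one state if its counter is zero, and otherwise decrements the counter and goes to another. Whether $M$ reaches $q_f$ from zero counters is $\Sigma^0_1$-complete [23].

We turn $M$ into a system $M'$ acting on pairs $(q,n)$, where $n$ is a positive integer. A *transition* of $M'$ is a tuple $t=(q,p,i,r,q')$, with integers $1\le i\le p$ and a positive rational $r$. It allows the step

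$$(q,n)\to(q',rn)\qquad\text{if } n\equiv i \pmod p\text{ and }rn\text{ is an integer.}$$

The counters of $M$ are stored as the exponents of $2$ and $3$ in $n$, and are named after these primes. The exponent of $5$ is a clock. The set $Q$ of states of $M'$ consists of those of $M$ and two new states $f_3,f_5$. We also write $f_2$ for $q_f$, and put $f_2^+=f_3$, $f_3^+=f_5$, $f_5^+=q_0$. The transitions are:

- $(q,1,1,5p,q')$, if $q$ increments counter $p$ and goes to $q'$;
- $(q,p,i,5,q')$ for $1\le i<p$, and $(q,1,1,5/p,q'')$, if $q$ tests counter $p$ with zero target $q'$ and non-zero target $q''$;
- $(f_p,1,1,1/p,f_p)$, and $(f_p,p,i,1,f_p^+)$ for $1\le i<p$, for each $p\in\{2,3,5\}$.

Thus $M'$ simulates $M$ while advancing the clock. If $M$ halts, then $M'$ clears all three exponents and starts again.

**Lemma 3.3.**

1. If $M$ halts in $T$ steps, then $(q_0,1)$ lies on a cycle of $M'$ whose values all divide $30^T$.
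2. If $M$ does not halt, then every infinite run of $M'$, from any configuration, has unbounded values.

*Proof.* The first item follows from the construction, since no exponent exceeds $T$.

For the second, consider an infinite run with bounded values. It cannot simulate instructions forever, since each one raises the exponent of $5$. It cannot stay forever at some $f_p$, since each loop there divides the value. So it enters $f_2$ infinitely often. After one such entry, it passes through $f_3$ and $f_5$ and reaches $q_0$ with a value prime to $30$. From there until the next entry into $f_2$, the exponents of $2$ and $3$ follow the run of $M$ from zero counters. Hence $M$ halts. ∎

### 3.3 Exact simulation by a net

Put $K=30$. The multipliers $r$ of $M'$ belong to $\{10,15,5,\frac52,\frac53,1,\frac12,\frac13,\frac15\}$. For each of them, both $Kr$ and $K/r$ are integers greater than $1$.

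The net $\mathcal N_M$ has four counters $u,u',w,w'$. Its states are the elements of $Q$, the transitions of $M'$, and a new state $s$. It has the rules

$$\begin{array}{ll}
\text{(start)}& s\to_2 q_0+u\\[2pt]
\text{(return)}& q+u'\to_1q+u\qquad\quad q+w'\to_1q+w
\end{array}$$

for all $q\in Q$. For each transition $t=(q,p,i,r,q')$, it also has the rules

$$\begin{array}{ll}
\text{(entry)}& q+i\,u+w\to_1 t+Kri\,u'+(K/r)\,w'\\[2pt]
\text{(transfer)}& t+p\,u\to_1t+Krp\,u'\qquad\quad t+w\to_1t+(K/r)\,w'\\[2pt]
\text{(split)}& t\to_K q'.
\end{array}$$

The number of tokens $u$ represents the value $n$. The number of tokens $w$ varies inversely with it.

**Lemma 3.4.** Suppose that $M$ halts in $T$ steps. Put $N=30^T$ and $m_*=q_0+u+Nw$. Then $s+2Nw\Rightarrow m_*\Rightarrow^+m_*$.

*Proof.* The first step uses the start rule. Consider next a step $(q,n)\to(q',n')$ of the cycle given by Lemma 3.3, made by $t=(q,p,i,r,q')$. We have $n=i+jp$ for some $j\geq0$. By one entry and as many transfers as possible,

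$$q+n\,u+(N/n)\,w\ \Rightarrow^+\ t+Kn'\,u'+K(N/n')\,w'.$$

An even split gives $q'+n'u'+(N/n')w'$, and returns give $q'+n'u+(N/n')w$. Following the whole cycle brings us back to $m_*$. ∎

The converse is the heart of the paper. Nothing in the net forces transfers to be complete or splits to be even.

**Lemma 3.5.** If $M$ does not halt, then $\mathcal N_M$ has no winning position.

*Proof.* For a position $m$, let $U(m)$ count its tokens $u$ and $u'$, let $W(m)$ count its tokens $w$ and $w'$, and put $\Phi(m)=U(m)W(m)$.

Suppose that $\mathit{Win}$ is not empty. From any winning position we can keep making moves whose outcomes are all winning. A return lowers the number of primed tokens and a transfer lowers the number of unprimed ones, so neither can be repeated forever. Hence some winning position has its state in $Q$.

Moreover, every winning position $m$ with state $q\in Q$ starts a *round*: some returns, the entry into a transition $t=(q,p,i,r,q')$, some transfers, and a split. The outcomes $m_1,\dots,m_K$ of this split are winning and have state $q'$. Since the entry consumes a $u$ and a $w$, we have $\Phi(m)\ge1$.

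Let $\Phi_0\geq 1$ be the least value of $\Phi$ on winning positions with state in $Q$. Take such a position $m$ with $\Phi(m)=\Phi_0$, and consider a round from it.

Returns preserve $U$ and $W$. Let $\ell$ be the number of tokens $u$ consumed by the entry and the transfers. Then $\ell\equiv i\pmod p$. Also $\ell\le U(m)$, because these rules produce only primed tokens. Each consumed $u$ is replaced by $Kr$ tokens $u'$, so

$$\sum_jU(m_j)=U(m)+(Kr-1)\,\ell\ \le\ Kr\,U(m).\tag{1}$$

In the same way, $\sum_jW(m_j)\le(K/r)\,W(m)$. By the choice of $\Phi_0$ and the inequality of arithmetic and geometric means,

$$\Phi_0^K\ \le\ \prod_jU(m_j)\,\prod_jW(m_j)\ \le\ \big(r\,U(m)\big)^K\big(W(m)/r\big)^K\ =\ \Phi_0^K .$$

All factors are positive, so equality holds in every inequality used. Therefore:

- $\Phi(m_j)=\Phi_0$ for every $j$;
- $U(m_j)=r\,U(m)$ for every $j$, and in particular $r\,U(m)$ is an integer;
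- $\ell=U(m)$, by (1) and $Kr>1$, so that $U(m)\equiv i\pmod p$.

Hence $(q,U(m))\to(q',U(m_1))$ is a step of $M'$, and $m_1$ is again a winning position at which $\Phi$ equals $\Phi_0$. Repeating the argument gives an infinite run of $M'$ with values at most $\Phi_0$. This contradicts Lemma 3.3. ∎

**Corollary 3.6.** It is undecidable whether a splitting net with four counters has a winning position.

Sharing is essential here. In multi-dimensional energy games, the whole stock follows whichever branch the opponent picks, and the existence of a sufficient initial stock is coNP-complete [6].

## 4 Undecidability theorem for μMLL

We can now state the main result.

**Theorem 4.1.** From a two-counter machine $M$ one can compute a formula $F(X)$, built from literals and $X$ using only $\otimes$ and ⅋, such that the sequent

$$\Sigma_M\ =\quad\vdash\ s^\perp,\ \ \mu Y.\,w^\perp\mathbin{⅋}Y,\ \ \nu X.F(X)$$

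has the following properties.

1. If $M$ halts, then $\Sigma_M$ has both a finitary proof and a circular straight proof.
2. If $M$ does not halt, then $\Sigma_M$ is false in some phase model.

We first associate a formula with any splitting net. We then turn cycles of the net into proofs, and the absence of winning positions into a countermodel.

### 4.1 The formula of a net

For a position $m$, let $[m]$ be the tensor of its atoms, with multiplicities, and let $m^\perp$ be the multiset of their negations. For a rule $\rho=(a\to_kb)$, put

$$R_\rho(X)=[a]\otimes\underbrace{([b]\multimap X)\otimes\dots\otimes([b]\multimap X)}_{k\text{ factors}} .$$

If $\rho_1,\dots,\rho_d$ are the rules of the net, put

$$F(X)=R_{\rho_1}(X)\mathbin{⅋}\cdots\mathbin{⅋}R_{\rho_d}(X),\qquad G=\nu X.F(X).$$

Unfolding $G$ makes every rule available once. The proof can use one of them and discard the others, so no additive is needed to choose between rules.

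### 4.2 From cycles to proofs

Let $S_m=[m]\otimes\top$. For any multiset of formulas $\Delta$, the sequent

$$\vdash m^\perp,\Delta,S_m\tag{2}$$

is derivable from axioms, tensor rules and $\vdash\Delta,\top$.

**Lemma 4.2.** Let $m\Rightarrow m'$ and let $A$ be a closed formula. There is a finite derivation of $S_m\vdash F(A)$ whose open leaves are of the form $S_{m'}\vdash A$ or $\vdash\Delta,\top$. At each leaf of the first form, the displayed $A$ descends from an occurrence of $X$ in $F$.

*Proof.* Let $\rho=(a\to_kb)$, with $m=a+km_0+z$ and $m'=b+m_0$. Rules $(⅋)$ reduce the goal to

$$\vdash a^\perp,\ \underbrace{m_0^\perp,\dots,m_0^\perp}_{k},\ \Delta,\ R_\rho(A),$$

where $\Delta$ consists of $z^\perp$, $\mathbf 0$ and the formulas $R_{\rho'}(A)$ for $\rho'\neq\rho$.

Decompose the tensors of $R_\rho(A)$. The factor $[a]$ is proved from $a^\perp$. Each of the other $k$ factors receives one copy of $m_0^\perp$, and the first also receives $\Delta$. After rules $(⅋)$, these $k$ goals have the form $\vdash m'^\perp,\Delta',A$. Each follows by a cut between an instance of (2) and $S_{m'}\vdash A$. ∎

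A cycle of the net visits several positions. The obvious invariant for a finitary proof would be their additive disjunction. We avoid it by using the power identity of iteration theories [5].

**Lemma 4.3.** In the finitary system, $F(G)\vdash G$ is provable. Moreover, if $S\vdash F^L(S)$ is provable for some $L\ge1$, then so is $S\vdash G$.

*Proof.* By induction on $F$, from $A\vdash B$ one derives $F(A)\vdash F(B)$. We have $G\vdash F(G)$ by $(\mu)$ and $(\mathsf{Ax})$. Hence $F(G)\vdash F(F(G))$, and $F(G)\vdash G$ follows by $(\mathsf{Coind})$.

Now let $H=\nu X.F^L(X)$. The hypothesis gives $S\vdash H$ by $(\mathsf{Coind})$. Applying $F^{L-1}$ to $H\vdash F^L(H)$ gives

$$F^{L-1}(H)\vdash F^L(F^{L-1}(H)),$$

so $F^{L-1}(H)\vdash H$ by $(\mathsf{Coind})$. Applying $F$ gives $F^L(H)\vdash F(H)$, whence $H\vdash F(H)$. A last use of $(\mathsf{Coind})$ yields $H\vdash G$, and a cut yields $S\vdash G$. ∎

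**Proposition 4.4.** If $m\Rightarrow^*m_*\Rightarrow^+m_*$, then for every $\Delta$ the sequent $\vdash m^\perp,\Delta,G$ has a finitary proof and a circular straight proof.

*Proof.* By a cut with (2), it suffices to prove $S_m\vdash G$.

For the finitary proof, let $L$ be the length of the cycle. Starting from the axiom $S_{m_*}\vdash S_{m_*}$, apply Lemma 4.2 backwards along the cycle to obtain $S_{m_*}\vdash F^L(S_{m_*})$. Lemma 4.3 gives $S_{m_*}\vdash G$. Each step of $m\Rightarrow^*m_*$ is then handled by Lemma 4.2 with $A=G$, followed by a cut with $F(G)\vdash G$.

For the circular proof, treat each step $m'\Rightarrow m''$ of the path and of the cycle as follows. Derive $S_{m'}\vdash G$ by $(\nu)$ and Lemma 4.2 with $A=G$, and link its leaves $S_{m''}\vdash G$ to the derivation for the next step. Close the leaves containing $\top$ by their loops. An infinite branch either ends in such a loop, or goes through infinitely many of these derivations. In the second case it carries a straight thread going from $G$ to $G$ through each of them. The least formula of this thread is $G$, so it is valid. ∎

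### 4.3 From losing nets to countermodels

The stream $\mathit{Str}=\nu Y.\,w\otimes Y$ will be represented by a single extra token $g$. This token produces as many copies of $w$ as desired, but it cannot be shared.

**Proposition 4.5.** Consider a net with no winning position. Let $w$ be a counter, and let $s$ be a state such that every rule with $s$ on its left has arity at least $2$. There is a phase model in which $s,\mathit{Str}\vdash G$ is false, and in which $\vdash m^\perp,G$ is false for every position $m$.

*Proof.* Let $\Lambda=\{0,1,2,\dots,\omega,\omega+1\}$. Define a function $h$ from finite multisets over the atoms of the net and $g$ to $\Lambda$ by

$$h(m)=\begin{cases}\max\{n\mid m\in\mathit{Win}_n\}&\text{if }m\text{ is a position},\\ \omega&\text{if }m=s+g+z\text{ for a stock }z,\\ \omega+1&\text{otherwise.}\end{cases}$$

The maximum exists because no position is winning. The function $h$ has two properties.

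**(H1)** For every multiset $m$, we have $h(m+g+w)=h(m+g)$.

**(H2)** Let $a\to_kb$ be a rule, let $m_1,\dots,m_k$ be arbitrary multisets, and let $\gamma\le\omega$. If $h(b+m_j)\ge\gamma$ for all $j$, then $h(a+\sum_jm_j)\ge\gamma+1$.

Property (H1) is immediate. For (H2), put $m=a+\sum_jm_j$ and distinguish the three cases in the definition of $h(m)$.

- If $m$ is a position, the $b+m_j$ are the outcomes of a move. So $\gamma$ is finite, they all lie in $\mathit{Win}_\gamma$, and $m\in\mathit{Win}_{\gamma+1}$.
- If $m=s+g+z$, then $k\ge2$, so some $m_j$ does not contain $g$. Then $b+m_j$ is a position, so $\gamma$ is finite and $\gamma+1\le\omega$.
- Otherwise $h(m)=\omega+1$, and there is nothing to prove.

*The model.* Let $P$ be the set of pairs $(m,\alpha)$ of a multiset and an element of $\Lambda$, with product and pole

$$(m,\alpha)(m',\alpha')=(m+m',\min(\alpha,\alpha')),\qquad{\perp\!\!\!\perp}=\{(m,\alpha)\mid\alpha\le h(m)\}.$$

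We identify a multiset $m$ with $(m,\omega+1)$, and write $e_\alpha$ for $(\emptyset,\alpha)$. Each $e_\alpha$ is idempotent, and $e_{\omega+1}$ is the unit. Interpret each atom $c$ of the net by $\{c\}^{\perp\perp}$. Then $[\![\,[m]\,]\!]=\{m\}^{\perp\perp}$ for every position $m$.

*The stream contains $g$.* By (H1), $\{g\}^\perp=\{w+g\}^\perp$. Hence $\{g\}^{\perp\perp}$ is a fixed point of $E\mapsto([\![w]\!]\,E)^{\perp\perp}$. It follows that $g\in[\![\mathit{Str}]\!]$.

*Every $e_\alpha$ belongs to $[\![G]\!]^\perp$.* We use induction on $\alpha\in\Lambda$. The case $\alpha=0$ holds because every pair $(m,0)$ is in the pole. For $\alpha=\omega$, let $(m,\beta)\in[\![G]\!]$. Then $\min(n,\beta)\le h(m)$ for all finite $n$, so $\min(\omega,\beta)\le h(m)$.

For the successor step, suppose that $e_\alpha\in[\![G]\!]^\perp$ with $\alpha\le\omega$. Fix a rule $\rho=(a\to_kb)$, and take any elements

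$$(m_1,\beta_1),\dots,(m_k,\beta_k)\ \in\ [\![\,[b]\multimap G\,]\!]=\big(\{b\}\,[\![G]\!]^\perp\big)^\perp .$$

Multiplying the $j$-th element by $b$ and $e_\alpha$ gives $h(b+m_j)\ge\min(\alpha,\beta_j)$. Apply (H2) with $\gamma=\min(\alpha,\beta_1,\dots,\beta_k)$. We obtain

$$h\Big(a+\sum_jm_j\Big)\ \ge\ \gamma+1\ \ge\ \min(\alpha+1,\beta_1,\dots,\beta_k).$$

This says that $e_{\alpha+1}$ is orthogonal to the product of $a$ with the $k$ chosen elements. Therefore $e_{\alpha+1}\in[\![R_\rho(G)]\!]^\perp$. This holds for every rule, and $e_{\alpha+1}$ is idempotent, so

$$e_{\alpha+1}\in\prod_\rho[\![R_\rho(G)]\!]^\perp\subseteq[\![F(G)]\!]^\perp=[\![G]\!]^\perp .$$

*The sequents are false.* We have shown in particular that the unit belongs to $[\![G]\!]^\perp$. If $s,\mathit{Str}\vdash G$ were true, then $(s+g,\omega+1)$ would be in the pole. But $h(s+g)=\omega$. Likewise, if $\vdash m^\perp,G$ were true for a position $m$, then $(m,\omega+1)$ would be in the pole. But $h(m)$ is finite. ∎

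### 4.4 Proof of the theorem and consequences

*Proof of Theorem 4.1.* Take the formula $F$ of the net $\mathcal N_M$. The sequent $\Sigma_M$ is then $s,\mathit{Str}\vdash G$.

If $M$ halts, take $N$ as in Lemma 3.4. Applying $(\mu)$ and $(⅋)$ $2N$ times to $\mathit{Str}^\perp$ reduces $\Sigma_M$ to

$$\vdash(s+2Nw)^\perp,\ \mathit{Str}^\perp,\ G .$$

Lemma 3.4 and Proposition 4.4 provide both proofs of this sequent.

If $M$ does not halt, then $\mathcal N_M$ has no winning position by Lemma 3.5. The only rule with $s$ on its left has arity $2$, so Proposition 4.5 applies. ∎

**Corollary 4.6.** Let $\mathcal L$ be a set of μMLL sequents. Suppose that $\mathcal L$ contains every sequent having both a finitary proof and a circular straight proof, and that its members are true in all phase models. Then $\mathcal L$ is $\Sigma^0_1$-hard. In particular:

1. Provability in μMLL is $\Sigma^0_1$-complete for finitary proofs, for circular straight proofs, for circular $k$-proofs with any fixed $k$, and for circular bouncing proofs.
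2. Provability by arbitrary straight or bouncing proofs is undecidable, and so is truth in all phase models.

*Proof.* By Theorem 4.1, $M$ halts if and only if $\Sigma_M\in\mathcal L$. All the listed sets satisfy the hypotheses, by Theorem 2.3 and Proposition 2.4. The sets in item 1 are recursively enumerable, because their proofs are finite objects whose correctness is decidable or recursively enumerable. ∎

Thus the height bound of [1], which makes proof checking decidable, does not make proof search decidable. Also, since MELL is decidable [4], no computable translation of μMLL into MELL can preserve and reflect provability.

**Remark 4.7.** Classical negation is not needed. For a fresh atom $o$, replace $F(X)$ by

$$\Big(\bigotimes_\rho\big(R_\rho(X)\multimap o\big)\Big)\multimap o ,$$

in which $X$ occurs positively. Lemma 4.2 then holds intuitionistically: assume all the implications, use the one for $\rho$, and prove $R_\rho(A)$ from everything else as before. The rest of Section 4.2 is unchanged. Interpreting $o$ as $\bot$ recovers the countermodel. So intuitionistic linear logic with only $\otimes$, $\multimap$ and $\nu$ is undecidable as well.

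## 5 Decidability properties of the pure fragments

The sequent $\Sigma_M$ contains one $\mu$ and one $\nu$. We show that neither can be removed. Call a one-sided sequent *pure* if all its binders are of the same kind. This restricts only the conclusion of a proof, and cut formulas remain arbitrary.

Let $\varphi_0(x)=x+1$, let $\varphi_{i+1}(x)=\varphi_i^{\,x+1}(x)$, and let $\mathrm{Ack}(x)=\varphi_x(x)$. The class ACKERMANN consists of the problems decidable in time $\mathrm{Ack}(f(n))$ for some primitive recursive $f$. Completeness for this class refers to primitive recursive reductions [24].

**Theorem 5.1.** A pure sequent has a bouncing proof if and only if it has a circular straight proof. Deciding this is NP-complete for sequents without $\nu$, and ACKERMANN-complete for sequents without $\mu$.

Call a sequent *recursive* if it contains a subformula $\sigma X.A$ in which $X$ occurs free in $A$. We use two observations on cut-free pre-proofs of pure sequents.

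- **(a)** Every recursive sequent has a recursive premiss. Indeed, it is not an axiom, since an axiom containing a binder contains both kinds. Every logical rule leaves such a subformula in some premiss.
- **(b)** Above a non-recursive sequent, all sequents are non-recursive and the number of rules is linear in its size. Indeed, each logical rule there removes a symbol and copies none.

### 5.1 Least fixed points

Suppose that a sequent without $\nu$ has a bouncing proof. By Theorem 2.3 it has a cut-free straight proof. This proof has no valid thread, hence no infinite branch. By (a) the conclusion is not recursive, and by (b) the proof has linearly many rules. In particular it is circular, and the problem is in NP. It is NP-hard because it includes provability in multiplicative linear logic [18].

### 5.2 Greatest fixed points: a decision procedure

A *certificate* is a finite cut-free derivation, without $(\mathsf{Coind})$, which may have open leaves. Each open leaf must contain, as a sub-multiset, a recursive sequent lying strictly below it on its branch.

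**Lemma 5.2.** For a sequent without $\mu$, the following are equivalent: (i) it has a bouncing proof; (ii) it has a certificate; (iii) it has a circular straight proof.

*Proof.* Theorem 2.3 shows that (iii) implies (i).

Assume (i), and take a cut-free proof. Its formulas belong to a finite set $C$, the closure of the conclusion under decomposition and unfolding. Its sequents are therefore vectors in $\mathbb N^C$. By (b), an infinite branch contains only recursive sequents. By Dickson's lemma, one of them contains an earlier one. Stop each branch at the first sequent that contains an earlier recursive sequent. By König's lemma the resulting tree is finite, so it is a certificate.

Assume (ii). Add a formula $\mathbf 0$ to every recursive sequent of the certificate, and repair the derivation as follows.

- By (a), a rule with a recursive conclusion has a recursive premiss. If it has just one, that premiss receives the $\mathbf 0$.
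- If it has two, first replace $\mathbf 0$ by $\mathbf 0,\mathbf 0$, using a cut with $\vdash\top\otimes\top,\mathbf 0$ and the rule $(⅋)$.
- An open leaf has the form $\vdash\Delta,\Theta,\mathbf 0$, where $\vdash\Delta,\mathbf 0$ occurs below it. Derive it by a cut between $\vdash\top,\Theta,\mathbf 0$ and a back edge to $\vdash\Delta,\mathbf 0$.
- At the root, remove $\mathbf 0$, if present, by a cut with $\vdash\top$.

This yields a circular pre-proof. Consider an infinite branch that does not end in a loop on $\top$. It goes through infinitely many logical rules of the certificate. Their principal occurrences, ordered by descent, form an infinite forest with finitely many roots, in which each node has at most two children. König's lemma gives a straight thread. It is valid because the certificate contains no $\mu$. ∎

If the conclusion has size $n$, then $|C|\le n$, and a sequent at depth $i$ has at most $n+i$ formulas. In the certificate constructed above, no recursive sequent other than a leaf contains an earlier one. By the length function theorem for Dickson's lemma [16], sequences of vectors with these properties have length at most $\mathrm{Ack}(f(n))$, for a primitive recursive $f$. Together with (b), this bounds the height of the certificate. Exhaustive search takes time elementary in that bound, so the problem is in ACKERMANN.

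### 5.3 Greatest fixed points: a matching lower bound

We replace the stream by a terminating net that can produce a very large stock, in the manner of [25]. Given $n$, extend $\mathcal N_M$ with counters $c_0,\dots,c_n,x,y$, with states $\mathsf{main}$, $\mathsf{back}$ and $\mathsf{copy}_i$ for $i<n$, and with the following rules of arity $1$:

$$\begin{array}{ll}
\mathsf{main}+c_0\to\mathsf{main}+x\qquad&\mathsf{main}+c_{i+1}\to\mathsf{copy}_i+c_i\\
\mathsf{copy}_i+x\to\mathsf{copy}_i+y+c_i\qquad&\mathsf{copy}_i\to\mathsf{back}\\
\mathsf{back}+y\to\mathsf{back}+x&\mathsf{back}\to\mathsf{main}\\
\mathsf{main}+x\to\mathsf{main}+w&\mathsf{main}\to q_0+u.
\end{array}$$

Let $G$ be the formula of the extended net, and put $m=\mathsf{main}+c_n+n\,x$. The sequent $\vdash m^\perp,G$ contains no $\mu$.

**Lemma 5.3.** If $M$ halts in $T$ steps and $30^T\le\mathrm{Ack}(n)$, then $\vdash m^\perp,G$ has a circular straight proof. If $M$ does not halt, it has no bouncing proof.

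*Proof.* For every $j$ and every stock $z$ of counters among $c_0,\dots,c_n$, we have

$$\mathsf{main}+c_i+j\,x+z\ \Rightarrow^+\ \mathsf{main}+\varphi_i(j)\,x+z .$$

This is clear for $i=0$. For $i+1$, a complete pass through $\mathsf{copy}_i$ and $\mathsf{back}$ replaces $c_{i+1}$ by $j+1$ tokens $c_i$, and the induction hypothesis then applies $j+1$ times.

Hence $m\Rightarrow^+\mathsf{main}+\mathrm{Ack}(n)\,x$. Converting $30^T$ tokens $x$ into $w$, moving to $q_0$ and discarding the rest, we reach the position $m_*$ of Lemma 3.4. Proposition 4.4 gives the first claim.

Suppose now that $M$ does not halt. The old rules neither touch the new counters nor lead to the new states. So the proof of Lemma 3.5 still shows that no position with an old state is winning.

No sequence of moves stays forever in the new states. Indeed, the loops at $\mathsf{copy}_i$ and $\mathsf{back}$ terminate, and the vector counting $(c_n,\dots,c_0,x)$ decreases lexicographically between consecutive visits to $\mathsf{main}$. A winning position with a new state would therefore lead to a winning position with state $q_0$. So there is no winning position at all, and Propositions 4.5 and 2.4 give the second claim. ∎

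Finally, fix a problem in ACKERMANN and an instance of it. Let $M$ simulate the decision procedure on that instance, halting if it accepts and looping otherwise. Simulation by two counters has elementary overhead. We can therefore compute $M$ and a number $n$ primitive recursively from the instance, in such a way that $30^T\le\mathrm{Ack}(n)$ whenever $M$ halts in $T$ steps. Lemma 5.3 is then the required reduction. This completes the proof of Theorem 5.1. ∎

## 6 Conclusion

We have shown that multiplicative linear logic with fixed points is undecidable. The cause lies in the logic itself: it affects explicit coinduction, straight threads, bouncing threads, and every relaxation of them that remains sound for phase semantics. One least and one greatest fixed point suffice, whereas either kind alone gives a decidable problem for circular and non-wellfounded proofs.

For arbitrary non-wellfounded proofs of sequents mixing the two kinds, we have proved only a lower bound. We also do not claim the decision procedure of Section 5.2 for the finitary system with multiplicative invariants.

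Our simulation depends on a greatest fixed point whose variable occurs on both sides of a tensor. It would be interesting to know whether provability becomes decidable when each recursion variable occurs only once, as it does in the types of streams.
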